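\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title{THE EULER--HEISENBERG LAGRANGIAN\\ OF THE QCD VACUUM TO THREE LOOPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confined quarks respond to a weak Maxwell field through the lightest hadrons.
The resulting Euler--Heisenberg Lagrangian of QCD has been known to two loops
of the chiral expansion. We obtain it to three loops (order $p^8$), for both
field invariants, to all orders in the field and with the anomaly included.
This gives all chiral logarithms of the two light-light scattering constants
at that order. The terms with six or more photons contain no new constant:
they are fixed by pion properties and by the numbers $\pi^2$ and $\zeta(3)$.
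We give the six-photon terms in closed form.
\end{abstract}

\section{QCD Vacuum at Low Energy}

\subsection{Light-light scattering and strong interactions}

Charged fluctuations of the QCD vacuum make the Maxwell equations nonlinear.
In a constant field they add to the Lagrangian
\begin{equation}\label{EH}
{\cal L}=c_1(F^2)^2+c_2(F\tilde F)^2+{\cal O}(F^6)\,,\qquad
F^2=2(\vec B^{\,2}-\vec E^{\,2})\,,\quad F\tilde F=-4\vec E\cdot\vec B\,.
\end{equation}
Rafelski and Elze~\cite{RE} asked how large these terms are. A quark loop with
one insertion of the gluon condensate gave them ${\rm e}^{9\pm2.5}$ times the
electron loop. Partial resummations gave very different answers, and they left
the question open, anticipating a pion loop series in $eB/(2\pi f_\pi)^2$.

Chiral perturbation theory~\cite{GL} supplies that series, with $eF$ and
$M_\pi^2$ both counted as ${\cal O}(p^2)$. Two of its orders are known.
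Order $p^4$ is the charged pion loop~\cite{Sch,SS,CMW}. Order $p^6$ was found
for massless pions in a magnetic field by Agasian and Shushpanov~\cite{AS},
for massive pions by Werbos~\cite{Wer}, and for three flavors by Adhikari and
Str\"umke~\cite{AdS}. At this order the anomaly also induces a neutral pion
field~\cite{CMW,CH}. The two-loop amplitude of Engel, Patel and
Ramsey-Musolf~\cite{EPR}, with the pole term of Pascalutsa, Pauk and
Vanderhaeghen~\cite{PPV}, gives
\begin{equation}\label{known}
c_1=\frac{\alpha^2}{M_\pi^4}\Big[\frac7{1440}+\frac{\xi\,\bar l_\Delta}{72}\Big],
\qquad c_2=\frac{\alpha^2}{1440M_\pi^4}+c_\pi\,,\qquad
c_\pi=\frac{2\pi\,\Gamma_{\pi^0\to\gamma\gamma}}{M_{\pi^0}^5}\,.
\end{equation}
Here $\xi=M_\pi^2/(4\pi f_\pi)^2$, and $\bar l_\Delta=\bar l_6-\bar l_5$ in
the notation of Ref.~\cite{GL}.

Scattering of the virtual pions on each other has so far done nothing but
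renormalize their mass. It first contributes at three loops. That order has
been reached for the thermal pressure~\cite{GeL}, the pion mass~\cite{BH} and
the vacuum polarization~\cite{LLS}, but we know of no such calculation of
Eq.~(\ref{EH}). We carry it out here. The results are the light-light
constants, Eqs.~(\ref{c12})--(\ref{Aeta}), the complete Lagrangian,
Eq.~(\ref{main}), and the six-photon terms, Eqs.~(\ref{six})--(\ref{Beta}).

\subsection{Chiral symmetry and pion interactions}

We take two flavors with $m_u=m_d$, a restriction removed in Section~3, and we
treat the Maxwell field as external. We work in $d=4-2\eps$ Euclidean
dimensions and write
\[
\nu=2-\eps\,,\quad a=1-\eps\,,\qquad
h_{\mu\nu}=e^2F_{\mu\rho}F_{\nu\rho}\,,\quad t=\tr h\,,\quad \hat h=h-t/d\,.
\]
Let $m$ be the \emph{squared} pion mass and $f$ the decay constant, both at
lowest order. We use the $O(4)$ vector $(\sqrt{f^2-\phi},\vec\pi)$, where
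$\phi=\vec\pi^{\,2}=\pi_0^2+2\bar\chi\chi$ and $\chi$ is the charged field.
Apart from the anomaly and from terms without pions, the vertices we need
are~\cite{GL}
\begin{align}
L_2&=\tfrac12(D\vec\pi)^2+\tfrac12m\phi+\frac{(\partial\phi)^2+m\phi^2}{8f^2}
 +\frac{2\phi(\partial\phi)^2+m\phi^3}{16f^4}\,,\label{L2}\\
L_4&=-\frac{l_1(D_\mu\vec\pi\cdot D_\mu\vec\pi)^2
 +l_2(D_\mu\vec\pi\cdot D_\nu\vec\pi)^2}{f^4}
 +\frac{l_3m^2\phi+\kappa\,t\,\bar\chi\chi}{f^2}\,,\qquad \kappa=2l_5-l_6\,,\\
L_6&=f^{-4}\big[u\,mt\,\bar\chi\chi+v\,h_{\mu\nu}D_\mu\bar\chi D_\nu\chi
 +r\,m^3\bar\chi\chi\big]\,.\label{L6}
\end{align}
In these coordinates the $l_3,l_5,l_6$ terms are exactly bilinear, and $l_4$
drops out. Only the bilinear part of $L_6$ enters at order $p^8$. Once the
derivatives are symmetrized and the field equation is used, gauge, Lorentz,
$C$ and $P$ invariance leave the three charged structures shown. Their neutral
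counterparts contribute only at orders $F^0$ and $F^2$.

We strip the loop factor $(4\pi{\rm e}^{1-\gamma}/\mu^2)^\eps/16\pi^2$ from
each propagator, from each $l_i$ and from the vacuum energy density $z$, and
its square from $u,v,r$. Here $\gamma$ is Euler's constant. In the graphs $f$
then becomes $\Lambda=4\pi f$, and ${\cal L}=-z/16\pi^2$. With
$l=\ln(M_\pi^2/\mu^2)$,
\[
l_i=l_i^r-\frac{\gamma_i}{2\eps}\,,\qquad l_i^r=\frac{\gamma_i}2(\bar l_i+l)\,,
\qquad(\gamma_1,\gamma_2,\gamma_3)=(\tfrac13,\tfrac23,-\tfrac12)\,,\qquad
\kappa=\frac{\bar l_\Delta}6\,,
\]
and $M_\pi^2/\Lambda^2=\xi(1+2\xi\bar l_4+\ldots)$. We abbreviate
\[
L=l+1\,,\qquad \lambda=4l_1+6l_2=\lambda^r-\frac8{3\eps}\,,\qquad
\rho=l_1-\tfrac12l_2+\kappa=\tfrac16(\bar l_1-\bar l_2+\bar l_\Delta)\,.
\]

The constants $u$ and $v$ are measured by the charged pion polarizabilities,
$p_\pm=M_\pi^3(\alpha_1\pm\beta_1)/\alpha$. At tree level Eq.~(\ref{L6}) adds
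$\xi^2(4u-v)$ to $p_-$ and $-\xi^2v$ to $p_+$. Their minimally subtracted
values are therefore $u^r=a_1^r/4$ and $v^r=-8b^r$ in the notation of Gasser,
Ivanov and Sainio~\cite{GIS}. The two-loop result of these authors is
\begin{align}
p_+&=\xi^2\Big\{8b^r-\tfrac49\big[l^2+\tfrac12(l+1)(\bar l_1+3\bar l_2)
 -\tfrac{53}{24}l+\tfrac{8833}{576}-\tfrac{135}{64}\pi^2\big]\Big\},\nonumber\\
p_-&=\tfrac23\xi\bar l_\Delta+\xi^2\Big\{a_1^r+8b^r-\tfrac43\big[
 l\,(6\rho-\tfrac{65}{12})-\tfrac13(\bar l_1+\bar l_2)+\tfrac14\bar l_3
 -\bar l_\Delta\bar l_4+\tfrac{263}{144}-\tfrac{53}{64}\pi^2\big]\Big\}.
\label{pol}
\end{align}

\section{Nonlinear Response of the Vacuum}

\subsection{Pion loop: constant Maxwell field}

The matrix $h$ has double eigenvalues $b_1^2$ and $b_2^2$. We use the
invariants
\[
s=\tfrac12(b_1^2+b_2^2)=\tfrac14e^2F^2\,,\qquad \eta=\tfrac12(b_1^2-b_2^2)\,,
\qquad\eta^2=\tfrac1{16}e^4\big[(F^2)^2+(F\tilde F)^2\big]\,,
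\]
so that $t=4s$ and, at $d=4$, $\tr\hat h^2=4\eta^2$. We calculate with real
$b_{1,2}$. Physical fields follow from $b_1=eB$, $b_2=ieE$ in the weak field
series. A pure magnetic field needs no continuation.

Up to its gauge phase the charged propagator is~\cite{Sch}
\begin{equation}\label{G}
G(x)=\frac{\cal N}{\Gamma(a)}\int_0^\infty\frac{d\tau}{\tau^\nu}\,\Phi\,
{\rm e}^{-m\tau-\frac14x\cdot\sqrt h\coth(\tau\sqrt h)\cdot x},\qquad
\Phi=\prod_{j=1,2}\frac{b_j\tau}{\sinh b_j\tau}\,,
\end{equation}
with ${\cal N}=\Gamma(a)(\mu^2{\rm e}^{\gamma-1})^\eps$. It obeys
$(-\partial^2+m+w)G=\delta$, where $w=\frac14x\cdot h\cdot x$. The neutral
propagator $\Delta$ is $G$ at $h=0$. At coincident points $\partial G(0)=0$,
$\delta(0)=0$, and
\[
g_0=\Delta(0)=-m\Big(\frac1\eps-l\Big)+{\cal O}(\eps)\,,\qquad
g=G(0)=g_0+\hat g\,,\qquad
T_{\mu\nu}=-\partial_\mu\partial_\nu G(0)=\Theta_{\mu\nu}-\frac{mg}d\delta_{\mu\nu}\,.
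\]
The traceless part is $\Theta=\hat h/6\eps+\bar\Theta$. Both $\hat g$ and
$\bar\Theta$ are finite. At $d=4$ we have $\bar\Theta=\vartheta\hat h$, with
\begin{align}
\hat g&=\int_0^\infty\frac{d\tau}{\tau^2}\,{\rm e}^{-m\tau}(\Phi-1)\,,\nonumber\\
\vartheta&=-\frac L6+\int_0^\infty\frac{d\tau}{\tau^2}\,{\rm e}^{-m\tau}
 \Big[\Phi\,\frac{b_1\coth b_1\tau-b_2\coth b_2\tau}{4\eta}-\frac\tau6\Big]\,.
\label{gtheta}
\end{align}
A prime will denote $\partial/\partial m$; thus $g_0'=ag_0/m$. Throughout we
drop terms of order $F^0$ and $F^2$, which renormalize the vacuum energy and
the charge. The one-loop energy obeys $z_4'=g$, and
\begin{equation}\label{oneloop}
-z_4={\cal L}_1=\int_0^\infty\frac{d\tau}{\tau^3}\,{\rm e}^{-m\tau}
\big(\Phi-1+\tfrac13s\tau^2\big)\,.
\end{equation}

\subsection{Vacuum graphs with three loops}

The graphs are those of Gerber and Leutwyler~\cite{GeL}, now with two
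different propagators. Let $g_i=(g_0,g,g)$ and $n_k=\sum_ig_i^k$. One
contraction of the quartic vertex, together with the bilinear part of $L_4$,
inserts $Z_i(-D^2+m)+\delta_i$ into line $i$, where $Z_i=g_i/\Lambda^2$ and
\[
\Lambda^2\delta_0=\tfrac12mg_0+2l_3m^2+m\hat g\,,\qquad
\Lambda^2\delta_+=\tfrac12mg_0+2l_3m^2+\kappa t\,.
\]
At order $p^6$ one has $z_6=\delta_+g$. At order $p^8$ the graphs which
factorize give the following contributions to $\Lambda^4z_8$:
\begin{align}
\text{six-pion vertex:}\quad&\tfrac1{16}m\,(n_1^3-2n_1n_2-8n_3)\,,\nonumber\\
\text{two insertions:}\quad&\Lambda^4\textstyle\sum_i
 \big(\frac14\delta_i^2g_i'-\frac12Z_i\delta_ig_i\big)\,,\nonumber\\
l_1:\quad&-l_1\big[m^2n_1^2+2m^2g_0^2/d+4\tr T^2+tg^2\big]\,,\label{list}\\
l_2:\quad&-l_2\big[m^2n_2+2m^2g_0n_1/d+6\tr T^2-\tfrac12tg^2\big]\,,\nonumber\\
L_6:\quad&u\,mtg+v\tr hT+r\,m^3g\,.\nonumber
\end{align}
The terms $tg^2$ come from the commutator of two covariant derivatives.

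In the remaining graph four lines join two quartic vertices. Put
${\cal E}_0=(m-\partial^2)\pi_0$ and ${\cal E}=(m-D^2)\chi$. Partial
integration brings the vertex to $f^{-2}$ times
\begin{equation}\label{vertex}
-\tfrac1{24}m\pi_0^4+\tfrac12\pi_0^2(m-\partial^2)\bar\chi\chi
-\tfrac14\bar\chi^2(2m-D^2)\chi^2
+\tfrac16\pi_0^3{\cal E}_0+\tfrac12\bar\chi\chi(\bar\chi{\cal E}+\bar{\cal E}\chi)\,.
\end{equation}
The gauge phases cancel in the graph. For the first three terms we use
\begin{align}
(m-\partial^2)\Delta^2&=2g_0\delta-2N\,,&
 N&=(\partial\Delta)^2+\tfrac12m\Delta^2\,,\nonumber\\
(m-\partial^2)G^2&=2g\delta-2C\,,& C&=(\partial G)^2+(\tfrac12m+w)G^2\,,
 \label{NCH}\\
(2m+4w-\partial^2)G^2&=2g\delta-2H\,,& H&=(\partial G)^2-wG^2\,.\nonumber
\end{align}
These terms contribute
\[
\tfrac12mgg_0(g+g_0)-\int d^dx\,\big(\tfrac1{48}m^2\Delta^4+NC+\tfrac12H^2\big)\,.
\]
A factor ${\cal E}$ shrinks its line to a point. Since
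$(m-\partial^2)G^3=-2mg^3$ and $H=0$ at $x=0$, the contractions which involve
the last two terms of Eq.~(\ref{vertex}) give $m(\frac13g_0^3+g^3)$.

All terms cubic in the tadpoles add up to
$m(\frac1{48}g_0^3+\frac18g_0^2g+\frac12g_0g^2)$, so $g^3$ has canceled.
Field-independent multiples of $\hat g$ only shift the mass in $z_4$. We set
them aside until Section~\ref{ren} and indicate this by $\simeq$. Then
\begin{align}
\Lambda^4z_8\simeq{}&\tfrac12\Lambda^4\delta_+^2g'
 +m^2\hat g^2\Big[\frac{g_0}{2m}+\frac{g_0'}4-4l_1-2l_2-2l_3-\frac\lambda d\Big]
 -\rho t(\hat g^2+2g_0\hat g)\nonumber\\
&+\Big(u-\frac vd\Big)mt\hat g-\lambda\tr\Theta^2+v\tr\hat h\Theta
 -\int d^dx\,\big(NC+\tfrac12H^2\big)\,.\label{bare}
\end{align}
To this must be added the two contact terms of order $p^8$, $t^2$ and
$\tr\hat h^2$.

\subsection{Short distance structure}

We now extract the poles of the last integral without expanding in the field.
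As in Ref.~\cite{GeL}, we cut out a sphere around the origin. Let $y=x^2/4$,
so that the measure is $y^a\,dy/(a{\cal N})$ times the angular mean
$\langle\ldots\rangle$. At small $x$, Eq.~(\ref{G}) gives $G=S+W$ with
\[
S={\cal N}y^{-a}(1+u_1+u_2+\ldots)\,,\qquad W=g+W_1+W_2+\ldots\,,
\]
where $u_n$ and $W_n$ are polynomials of degree $2n$ in $x$. For generic $d$
each series solves the field equation separately.

On the sphere $y=1$ write $w=\bar w+\hat w$ with $\bar w=t/d$, and put
$\hat W=-\frac12x\cdot\Theta\cdot x$. Then
\[
u_1=\frac m\eps\,,\qquad u_2=\frac{m^2/\eps+\bar w}{2(1+\eps)}+\frac{\hat w}{3\eps}\,,
\qquad W_1=\frac{mg}\nu+\hat W\,.
\]
The higher terms are needed only through their means. These follow from
\begin{gather*}
n(n-a)\langle u_n\rangle=\langle mu_{n-1}+wu_{n-2}\rangle\,,\qquad
n(n+a)\langle W_n\rangle=\langle mW_{n-1}+wW_{n-2}\rangle\,,\\
\nu(\nu+1)\,\big\{\langle\hat w^2\rangle,\ \langle\hat w\hat W\rangle,\
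\langle\hat W^2\rangle\big\}
=\big\{\tfrac12\tr\hat h^2,\ -\tr\hat h\Theta,\ 2\tr\Theta^2\big\}\,.
\end{gather*}
Let $A_1,A_2$ be homogeneous of degrees $k_1,k_2$ in $y$. If one of them is
radial, $\partial A_1\cdot\partial A_2=k_1k_2A_1A_2$ on the sphere. For two
quadrupoles the mean has $k_1k_2+\nu$ in place of $k_1k_2$. Hence
$(\partial S)^2={\cal N}^2\sum X_ny^{n-1-2a}$ and
$\partial S\cdot\partial W={\cal N}\sum Y_ny^{n-1-a}$, with
\begin{gather*}
X_0=a^2,\qquad X_1=-2am\,,\qquad X_2=m^2-2a(1+\eps)u_2\,,\\
\langle X_4\rangle_{m=0}=\frac{\eps\,\bar w^2}{2(1+\eps)}
 +\frac{6-\eps+5\eps^2}{18\eps^2}\langle\hat w^2\rangle\,,\qquad
Y_1=-aW_1\,,\qquad Y_2=mW_1-2aW_2\,,\\
\langle Y_3\rangle=\Big\langle-3aW_3+2mW_2+(1+\eps)u_2W_1
 +\frac\nu{3\eps}\hat w\hat W\Big\rangle\,.
\end{gather*}

Insert these series into $NC+\frac12H^2$. With the measure included, the part
with $k$ factors $S$ is a sum of powers $y^{n-1+(k-1)\eps}$. Only $n=0$ gives
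a small denominator on integration, and it occurs only for $k=2,3,4$. Write
this term as $r_k\,({\cal N}y^\eps)^{k-1}dy/y$. We choose the radius $y_0$ of
the sphere by ${\cal N}y_0^\eps=1$, which at $d=4$ means
\begin{equation}\label{y0}
\ln(my_0)+2\gamma=L\,.
\end{equation}
The integrand is regular at $\eps=0$ for $x\ne0$. Everything except the $n=0$
terms inside the sphere therefore has a four-dimensional limit, and
\begin{equation}\label{split}
\int d^dx\,\big(NC+\tfrac12H^2\big)=\sum_{k=2}^4\frac{r_k}{(k-1)\eps}
+{\cal B}+{\cal O}(\eps)\,,\qquad
{\cal B}=\Pf\!\int_0^\infty\! y\,dy\,\big\langle NC+\tfrac12H^2\big\rangle_{d=4}\,.
\end{equation}
Here $\Pf$ is Hadamard's finite part. On $(0,y_0)$ the terms $y^{-1}\ln^jy$
are omitted, and the stronger powers are integrated by analytic continuation.

Collecting the $n=0$ terms we find
\begin{equation}\label{rk}
r_2\simeq\beta_1\tr\Theta^2+\beta_2m^2\hat g^2,\qquad
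\frac{r_3}2\simeq\beta_3\,mt\hat g-\frac{\beta_4}\eps\tr\hat h\Theta\,,\qquad
\frac{r_4}3\simeq\beta_5t^2+\frac{\beta_6}{\eps^2}\tr\hat h^2\,.
\end{equation}
A term $tg^2$ in $r_2$ cancels between $NC$ and $\frac12H^2$. In $r_4$ we may
put $m=0$, because the rest is of order $F^2$ or lower. The coefficients,
exactly and then to the order needed, are
\begin{align}
\beta_1&=\frac{4a(\nu+2)}{\nu(\nu+1)}
 &&=\tfrac83-\tfrac{10}9\eps-\tfrac{19}{27}\eps^2+\ldots\,,\nonumber\\
\beta_2&=\frac{a(\nu+4)}{\nu^2}-1+\frac1{4a}
 &&=\tfrac34+{\cal O}(\eps^2)\,,\nonumber\\
\beta_3&=\frac1{2\nu}+\frac1{2\nu(\nu+1)}\Big[\frac{4a(2\nu+1)}{\nu(\nu+2)}
 +\frac a{1+\eps}+4a+\frac1a\Big]
 &&=\tfrac{23}{24}+\tfrac{47}{288}\eps+\ldots\,,\nonumber\\
\beta_4&=\frac1{\nu(\nu+1)}\Big[\frac{2a(4+\eps)}3+\eps-\frac{2a^2\eps}{\nu+2}\Big]
 &&=\tfrac49+\tfrac{13}{108}\eps+\tfrac{79}{1296}\eps^2+\ldots\,,\nonumber\\
\beta_5&=\frac1{24a}+\frac{a\eps}{12\nu^2(1+\eps)}
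 &&=\tfrac1{24}+\ldots\,,\nonumber\\
\beta_6&=\frac{2a^2(6-\eps+5\eps^2)+\nu^2(1+2\eps)^2}{108\,a\nu(\nu+1)}
 &&=\tfrac2{81}+\tfrac{23}{972}\eps+\tfrac{44}{729}\eps^2+\ldots\,.\label{beta}
\end{align}
The sum $r_2+r_3+r_4$ is the coefficient of $dy/y$ at $y_0$, so it must be
finite. With $\Theta=\hat h/6\eps+\bar\Theta$ its poles do cancel, and we
obtain
\begin{equation}\label{R}
-\frac{\partial{\cal B}}{\partial L}\simeq R=\tfrac83\tr\bar\Theta^2
-\tfrac{11}{18}\tr\hat h\bar\Theta+\tfrac{61}{432}\tr\hat h^2
+\tfrac34m^2\hat g^2+\tfrac{23}{12}mt\hat g+\tfrac18t^2\,.
\end{equation}

\subsection{Renormalized action}\label{ren}

We insert Eq.~(\ref{split}) into Eq.~(\ref{bare}). The known poles of the
$l_i$ make the coefficients of $\tr\Theta^2$ and $m^2\hat g^2$ finite. The
coefficients of $\tr\hat h\bar\Theta$ and $mt\hat g$ are
\[
v+\frac{\beta_4}{\eps^2}-\frac1{3\eps}\Big(\lambda+\frac{\beta_1}\eps\Big)
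\qquad\text{and}\qquad u-\frac vd-\frac{2\rho g_0}m-\frac{\beta_3}\eps\,.
\]
They are finite for
\begin{equation}\label{ct}
v=-8b^r-\frac4{9\eps^2}+\frac1\eps\Big(\frac{\lambda^r}3-\frac{53}{108}\Big),
\qquad 4u-v=a_1^r+8b^r+\frac1\eps\Big(\frac{65}{18}-8\rho\Big).
\end{equation}
These poles imply $d(-8b^r)/d\ln\mu^2=\frac13\lambda^r-\frac{53}{54}$ and
$d(a_1^r+8b^r)/d\ln\mu^2=\frac{65}9-8\rho$. This is exactly the running that
makes Eq.~(\ref{pol}) independent of $\mu$. The remaining poles multiply $t^2$
and $\tr\hat h^2$. They do not depend on $m$, and the contact terms absorb
them.

It remains to introduce the physical mass. The self-energy is the derivative
of the vacuum graphs with respect to the propagator. The two-loop shift of the
pole is thus the variation of $z_8$ at zero field under $G\to G+j$, where $j$
is the angular mean of an on-shell plane wave. The iterated term
$\frac12\delta_+^2g'$ is left out of this variation. Since $\delta g=1$ and
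$\delta\Theta=0$, each term that we set aside contributes just its own
coefficient. The only other contribution comes from $\sigma=\delta{\cal B}$.
Passing to $m=M_\pi^2$ therefore removes the terms set aside and replaces
${\cal B}$ by ${\cal B}-\sigma\hat g$.

From here on $M_\pi=1$, unless it is displayed. To find $\sigma$ we introduce
$\Delta_n=\int_0^\infty d\tau\,\tau^{n-2}{\rm e}^{-\tau-y/\tau}$, which obeys
$\Delta_{n+2}=n\Delta_{n+1}+y\Delta_n$. With a dot for $y\,\partial_y$ and
$H_n$ the harmonic numbers,
\begin{gather}
P\equiv\Delta_1=2K_0(2\sqrt y)=\sum_{n\ge0}\frac{y^n}{n!^2}(2H_n-\ln y-2\gamma)\,,
\qquad Q\equiv\Delta_2=-\dot P\,,\nonumber\\
J\equiv\Delta_3=Q+yP\,,\qquad \dot Q=Q-J\,,\qquad\dot J=-yQ\,,\qquad\Delta=Q/y\,.
\label{PQJ}
\end{gather}
Let $[A]_0$ be the $y^0$ term of $A$, with $\ln y+2\gamma$ replaced by $L$.
For $A$ decaying at infinity, $\Pf\int\dot A\,dy/y=-[A]_0$. The variation of
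$y^2(NC+\frac12H^2)$ with respect to $G$ equals the full variation of
\[
{\cal F}=\frac{J^4}{y^4}+\frac{J^2Q^2}{2y^3}+\frac{Q^4}{8y^2}=-\dot\Omega\,,
\]
\[
\Omega=\frac{J^4}{4y^4}-\frac{J^2Q^2}{2y^3}+\frac{JQ^3}{3y^3}
+\frac{19Q^4}{48y^2}
+\frac7{12}\Big[\frac{(Q-P)Q^3}y-2P^2Q^2+P^3Q+yP^4\Big]\,.
\]
This identity holds for every solution of the differential equations in
Eq.~(\ref{PQJ}). Now $j$ is the coefficient of $\ln y$ in $\Delta$, so the
variation acts on the series as $\partial/\partial L$. Hence
\begin{equation}\label{sigma}
\sigma=\partial_L[\Omega]_0=-[{\cal F}]_0
=-\tfrac{1127}{144}+\tfrac{20}3L-\tfrac34L^2\,.
\end{equation}

The terms $z_4+\delta_+g+\frac12\delta_+^2g'$ are the Taylor series of
$z_4(m+\delta_+)$. The renormalized energy density without the anomaly is thus
\begin{align}
z={}&-{\cal L}_1+\frac{4\kappa s\hat g}{\Lambda^2}+\xi^2\Big\{
 8\kappa^2s^2(L+\hat g')+4\omega_1s\hat g+\omega_2\hat g^2-4\rho s\hat g^2
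 \nonumber\\
&\qquad+4\omega_3\eta^2\vartheta-4\omega_4\eta^2\vartheta^2
 -{\cal B}+\sigma\hat g+k_ss^2+k_\eta\eta^2\Big\}\,.\label{zren}
\end{align}
The constants $k_s,k_\eta$ do not depend on the quark mass, and
\begin{align}
\omega_1&=\tfrac14(a_1^r+8b^r)-2\rho\,l-\tfrac1{24}\lambda^r-\tfrac2{27}\,,&
\omega_3&=\tfrac{383}{1296}-8b^r\,,\nonumber\\
\omega_2&=\tfrac7{12}+\tfrac34l-5l_1^r-\tfrac72l_2^r-2l_3^r\,,&
\omega_4&=\lambda^r-\tfrac{10}9\,.\label{omega}
\end{align}

\subsection{Neutral pion and the anomaly}

For two flavors the anomalous action couples the photon, with strength $e/2$,
to the topological baryon current~\cite{GW}. Let $\theta$ be the phase of
$\sqrt{f^2-\phi}+i\pi_0$. In terms of $\theta$ this action has two parts. One
is $\theta\,e^2\vec E\cdot\vec B/4\pi^2$. The other couples
$\tilde F^{\mu\nu}\partial_\mu\theta$ to the current of the charged pions.
That current has zero mean in a constant field, so the second part first
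contributes at order $p^{10}$. The same is true of graphs with four anomalous
vertices. To order $p^8$ we therefore need only
$\frac12(e^2\vec E\cdot\vec B/4\pi^2)^2\int d^4x\,\langle\theta(x)\theta(0)\rangle$,
at one loop.

We have $\theta=\pi_0/f+(\frac16\pi_0^3+\pi_0\bar\chi\chi)/f^3+\ldots$, and
the inverse $\pi_0$ propagator at zero momentum is $m(1+Z_0)+\delta_0$. Thus
\[
\int d^4x\,\langle\theta(x)\theta(0)\rangle=\frac1{f^2m}
\Big[1+\frac{\frac32g_0-2l_3m+\hat g}{\Lambda^2}\Big]\,.
\]
The field-independent terms combine with the $\pi_0F\tilde F$ counterterms of
order $p^6$ into the physical $\pi^0$ mass and two-photon amplitude. Taking
that amplitude on shell changes only the contact term. The anomaly contributes
\begin{equation}\label{anom}
{\cal L}_{\rm an}=c_\pi(F\tilde F)^2\,(1+\xi\hat g)\,.
\end{equation}

\subsection{Magnitude of light-light scattering}

At fourth order in the field we may put $\hat g=-s/3$ and $\vartheta=-L/6$ in
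the local terms of Eq.~(\ref{zren}). By dimensional analysis the quartic
coefficients of ${\cal B}-\sigma\hat g$ depend on $L$ alone. Eq.~(\ref{R})
determines them up to constants, which go into the contact terms:
\[
{\cal B}-\sigma\hat g\ \to\ \tfrac{17}{36}Ls^2
-\big(\tfrac8{81}L^3+\tfrac{11}{54}L^2+\tfrac{61}{108}L\big)\eta^2\,.
\]
Write the quartic part of $-z$ as $A_ss^2+A_\eta\eta^2$. Up to
mass-independent multiples of $\xi^2$,
\[
A_s=\frac1{15}+\frac{2\bar l_\Delta}{9\Lambda^2}
+\xi^2l\,\Big(\frac7{18}-\frac83\rho-\frac29\bar l_\Delta^2\Big)\,,\qquad
p_-=\frac{2\bar l_\Delta}{3\Lambda^2}+\xi^2l\,\Big(\frac{20}3-8\rho\Big)\,,
\]
the second relation being Eq.~(\ref{pol}). Eliminating $\rho$ and adding
Eq.~(\ref{anom}), we arrive at the three-loop form of Eq.~(\ref{known}):
\begin{gather}
c_1=\frac{\alpha^2(A_s+A_\eta)}{16M_\pi^4}+c_1^r(\mu)\,,\qquad
c_2=\frac{\alpha^2A_\eta}{16M_\pi^4}+c_\pi+c_2^r(\mu)\,,\label{c12}\\
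A_s=\frac1{15}+\frac{p_-}3-\Big(\frac{p_-^2}2+\frac{11}6\xi^2\Big)\,l\,,\\
A_\eta=\frac1{90}-\xi^2\Big[\frac8{81}L^3
+\Big(\frac{53}{162}-\frac{\lambda^r}9\Big)L^2
+\Big(\frac{715}{1944}+\frac{16}3b^r\Big)L\Big]\,.\label{Aeta}
\end{gather}
The contact terms $c_i^r$ are defined by these equations and do not depend on
the quark mass. Higher orders vanish like $M_\pi^2$ times logarithms. We have
thus found every term of $c_1$ and $c_2$ that is singular in the chiral limit.

For numbers we take the inputs of Ref.~\cite{GIS}: $M_\pi=139.57$~MeV,
$f_\pi=92.4$~MeV, $\bar l_1=-0.4$, $\bar l_2=4.3$, $\bar l_\Delta=3.0$,
$b^r=0.4$ at $\mu=770$~MeV, $\alpha_1-\beta_1=5.7\times10^{-4}$~fm$^3$ and
$\alpha_1+\beta_1=0.16\times10^{-4}$~fm$^3$. Then $\xi=0.01445$, $p_-=0.0276$,
$A_s=0.0785$ and $A_\eta=0.0122$. With $\Gamma_{\pi^0\to\gamma\gamma}=7.8$~eV,
\begin{equation}\label{num}
c_1\simeq8.0\times10^{-4}\,{\rm GeV}^{-4}+c_1^r\,,\qquad
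c_2\simeq12.0\times10^{-4}\,{\rm GeV}^{-4}+c_2^r\,.
\end{equation}
The new logarithms raise $A_\eta$, which has no two-loop correction, by about
9\%. For an estimate of the contact terms we note that $\eta$ and $\eta'$
exchange adds $1.1\times10^{-4}\,{\rm GeV}^{-4}$ to $c_2$~\cite{PPV}.

\subsection{Six and more photons}

Beyond fourth order the contact terms are absent, and we may choose $\mu$
freely. We take $L=0$. Comparison of Eqs.~(\ref{pol}) and (\ref{omega}) then
gives
\begin{equation}\label{match}
\frac{4\kappa}{\Lambda^2}+4\xi^2\omega_1=p_-+\xi^2\big(\tfrac23\omega_2+e_-\big)\,,
\qquad \xi^2\omega_3=-p_+-\xi^2e_+\,,
\end{equation}
where
\begin{align*}
e_-&=\tfrac{107}{12}-\tfrac{53}{48}\pi^2\,,&
\omega_2&=\tfrac43-\tfrac16(5\bar l_1+7\bar l_2-3\bar l_3)\,,\\
e_+&=\tfrac{5149}{648}-\tfrac{15}{16}\pi^2\,,&
\omega_4&=\tfrac23\bar l_1+2\bar l_2-\tfrac{34}9\,.
\end{align*}
Let $[\ldots]_{\ge6}$ denote removal of the Taylor terms through $F^4$. The
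Euler--Heisenberg Lagrangian of QCD through order $p^8$ is
\begin{align}
{\cal L}={}&c_1(F^2)^2+(c_2+c_\pi\xi\hat g)(F\tilde F)^2
+\frac{M_\pi^4}{16\pi^2}\Big[{\cal L}_1-p_-s\hat g-\tfrac12p_-^2s^2\hat g'
+4p_+\eta^2\vartheta+\xi^2{\cal L}_3\Big]_{\ge6}\,,\nonumber\\
{\cal L}_3={}&{\cal B}+\tfrac{1127}{144}\hat g
-\omega_2\big(\hat g+\tfrac13s\big)^2+4\rho s\hat g^2
+4\omega_4\eta^2\vartheta^2-e_-s\hat g+4e_+\eta^2\vartheta\,.\label{main}
\end{align}
Its functions are defined in Eqs.~(\ref{gtheta}), (\ref{oneloop}) and
(\ref{split}). No expansion in $eF/M_\pi^2$ has been made.

We now evaluate the Taylor coefficients of ${\cal B}$. In four dimensions
$w=y(s+\eta c)$, where $c$ is uniformly distributed on $[-1,1]$, and
$y(\partial G)^2=\dot G^2+(1-c^2)(\partial_cG)^2$. Expanding Eq.~(\ref{G}),
\begin{align}
G={}&\frac Qy-\frac s3J+\frac{\eta c}3(Q-J)
 +\frac{s^2}{90}\big[12(1+y)J+(6y+5y^2)Q\big]\nonumber\\
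&+\frac{s\eta c}{45}(7yJ+5y^2Q)
 +\frac{\eta^2}{270}\big[6(1+y)J+(3y+5y^2)Q\big]\nonumber\\
&-\frac{s^3}{5670}\big[(1440+1440y+474y^2+35y^3)J+(720y+600y^2+147y^3)Q\big]
 \nonumber\\
&-\frac{s\eta^2}{5670}\big[(792+792y+309y^2+35y^3)J+(396y+330y^2+105y^3)Q\big]
 +\ldots\label{Gexp}
\end{align}
In the $\eta^2$ terms we have replaced $c^2$ by its mean, which suffices here.

Every correction to $Q/y$ is a combination of $J$ and $Q$ with rational
polynomial coefficients. From order $h^2$ on, the coefficients in $\dot G$ are
divisible by $y$. From that order on, each Taylor coefficient of ${\cal B}$ is
therefore a finite rational combination of the moments
\[
I_{k,j}=\Pf\int_0^\infty\frac{dy}y\,y^kJ^jQ^{4-j}\,,\qquad k\ge-2\,.
\]
We reduce them by partial integration, as is done for convergent Bessel
moments~\cite{BBBG}. Eq.~(\ref{PQJ}) gives
\begin{equation}\label{rec}
(k+4-j)I_{k,j}+[y^kJ^jQ^{4-j}]_0=jI_{k+1,j-1}+(4-j)I_{k,j+1}\,.
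\end{equation}
The boundary term vanishes for $k>0$. For $k=0,-1,-2,-3$ it equals $1$, $-4$,
$1+2j$ and $\frac{89}9-\frac{21}4j$.

The relations with $j\le3$ express all moments through $q_k=I_{k,0}$. The one
with $j=4$ then links $q_k$, $q_{k+1}$ and $q_{k+2}$. The coefficient of $q_k$
is $k(k+1)\cdots(k+4)/24$, and that of $q_{k+2}$ is $8(k+3)/3$. Hence $k=-3$
fixes $q_{-2}$, and all higher $q_k$ follow from $q_{-1}$. The latter is fixed
by $\int_0^\infty xK_0^4\,dx=\frac78\zeta(3)$~\cite{BBBG}, which says that
$\sum_j(-1)^j\binom4jI_{-3,j}=Z\equiv7\zeta(3)$. We obtain
\begin{equation}\label{q}
q_{-2}=-\tfrac{23}2\,,\quad q_{-1}=Z-4\,,\quad q_0=-\tfrac38-\tfrac3{16}Z\,,\quad
q_1=\tfrac{53}{128}-\tfrac9{256}Z\,,\quad q_2=\tfrac{201}{512}-\tfrac{45}{1024}Z\,.
\end{equation}
It follows that, for any number of photons, the coefficients in
$[{\cal L}_3]_{\ge6}$ are rational combinations of $1$, $\pi^2$, $\zeta(3)$
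and the $\bar l_i$.

For six photons we insert Eq.~(\ref{Gexp}) into
$2835\,y^2\langle NC+\frac12H^2\rangle$. The coefficients are:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 & s^3 & s\eta^2\\ \hline
J^4 & 1440y^{-2}+570y^{-1}-210 & 792y^{-2}-229y^{-1}+210\\
J^3Q & -720y^{-2}+432-560y & -396y^{-2}+784y^{-1}+64-560y\\
J^2Q^2 & 189-1323y & \frac{63}2-315y\\
JQ^3 & -360y^{-1}+198-1353y-315y^2 & -198y^{-1}+811-629y-315y^2\\
Q^4 & -180+39y-\frac{651}4y^2 & -414+\frac{1935}2y-\frac{315}4y^2
\end{array}
\]
From Eq.~(\ref{gtheta}) we have $\vartheta=-\frac7{90}s+\ldots$,
$\hat g'=\frac13s+\ldots$ and
\[
\hat g=-\tfrac13s+\tfrac2{15}s^2+\tfrac1{45}\eta^2-\tfrac{16}{63}s^3
-\tfrac{44}{315}s\eta^2+\ldots
\]
With Eqs.~(\ref{rec}) and (\ref{q}), the sixth-order part of
${\cal B}+\frac{1127}{144}\hat g$ is
\[
\Big(\frac{148933}{92160}-\frac{1053}{4096}Z\Big)s^3
+\Big(\frac{70469}{92160}-\frac{1751}{12288}Z\Big)s\eta^2\,.
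\]
Restoring the pion mass, we find the six-photon Lagrangian
\begin{equation}\label{six}
{\cal L}^{(6)}=\frac{B_ss^3+B_\eta s\eta^2}{16\pi^2M_\pi^8}
-\frac{c_\pi\xi}{3M_\pi^4}\,s\,(F\tilde F)^2\,,
\end{equation}
\begin{align}
B_s&=-\frac4{63}-\frac{2p_-}{15}-\frac{p_-^2}6+\xi^2\Big[
 \frac2{27}(\bar l_1-\bar l_2+\bar l_\Delta)+\frac{7873}{18432}
 +\frac{53\pi^2}{360}-\frac{7371\,\zeta(3)}{4096}\Big]\,,\\
B_\eta&=-\frac{11}{315}-\frac{p_-+14p_+}{45}+\xi^2\Big[
 -\frac{2845039}{1492992}+\frac{683\pi^2}{2160}
 -\frac{12257\,\zeta(3)}{12288}\Big]\,.\label{Beta}
\end{align}
This is the hadronic part of the vertex responsible for photon splitting in a
weak magnetic field. Our inputs give $B_s\simeq-0.0674$ and
$B_\eta\simeq-0.0358$. For point-like free pions the values are $-0.0635$ and
$-0.0349$.

\section{Discussion}

We have carried the Euler--Heisenberg Lagrangian of the QCD vacuum from two
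loops to three. Two contact terms appear, both in the four-photon amplitude.
The rest of the nonlinear response is fixed by the pion mass, decay constant,
polarizabilities and two-photon width, and by the constants $\bar l_i$.

The algebra was done by hand, and we have tested it in four ways. None of
these tests is needed for the derivation.
\begin{enumerate}
\item The nonlocal poles cancel, with counterterms (\ref{ct}) whose running
agrees with Ref.~\cite{GIS}.
\item If the multiples of $\hat g$ are kept, Eq.~(\ref{sigma}) leads to the
pure loop term $\frac{17}8l^2-\frac{49}{12}l+\frac{163}{96}$ of the two-loop
pion mass, as listed in Ref.~\cite{BH}.
\item We varied Eq.~(\ref{zren}) along the regular monopole and quadrupole
solutions of the field equation, to first order in $h$. This is an independent
calculation of the polarizabilities. It reproduces Eq.~(\ref{pol}), including
the rational and $\pi^2$ terms in $e_\pm$.
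\item At orders $s^2$, $\eta^2$, $s^3$ and $s\eta^2$ the four-dimensional
integrand has the coefficient of $dy/y$ required by Eqs.~(\ref{R}) and
(\ref{sigma}), namely $R-\frac{20}3\hat g$. For the two columns of the table
both methods give $7509$ and $7261/2$.
\end{enumerate}

How does the result bear on the estimate of Ref.~\cite{RE}? The numbers in
Eq.~(\ref{num}) are about $10^{-10}$ of the electron values
$\alpha^2/90m_e^4$ and $7\alpha^2/360m_e^4$. This order of magnitude already
follows from Eq.~(\ref{known}). We now know that the pion interactions change
it only slightly, and that they add no singularity in the quark mass stronger
than $\ln^3m_q$.

The large asymmetry between up and down quarks suggested there is absent as
well. For $m_u\ne m_d$ the only new vertex of order $p^4$ is the $l_7$ term,
which shifts $\delta_0$ by a constant. In Eq.~(\ref{list}) this produces a
multiple of $\hat g$, that is, a mass renormalization. The vertices of order
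$p^6$ keep their form, with coefficients that depend on $m_u/m_d$. Our final
formulas therefore hold for any fixed mass ratio, with $M_\pi$ and $p_\pm$
those of the charged pion.

Three things are not determined here. The constants $c_1^r$ and $c_2^r$ must
come from data or from the lattice, and the sum rules of Ref.~\cite{PPV} offer
a way to obtain them. Virtual photons, which we have left out, give
corrections of relative order $\alpha$ that can compete numerically with the
three-loop terms. Finally, we have treated electric fields only through the
weak field series. The three-loop rate of pion pair production requires the
continuation of ${\cal B}$ itself to imaginary $b_2$.

\end{document}
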